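\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsubsection]{Main Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\ol}{\overline}
\nc{\Bun}{\on{Bun}}
\nc{\Shv}{\on{Shv}}
\nc{\Nilp}{{\on{Nilp}}}
\nc{\Rep}{\on{Rep}}
\nc{\Ran}{{\on{Ran}}}
\nc{\Sht}{\on{Sht}}
\nc{\Tr}{\on{Tr}}
\nc{\Frob}{{\on{Frob}}}
\nc{\Vect}{\on{Vect}}
\nc{\qLisse}{\on{QLisse}}
\nc{\Fun}{\on{Fun}}
\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}
\nc{\id}{\on{id}}
\nc{\lis}{{\on{lis}}}
\nc{\cre}{\on{cr}}
\nc{\ann}{\on{ann}}
\nc{\cG}{{\check G}}
\nc{\sfe}{\mathsf e}
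\nc{\sH}{\mathsf H}
\nc{\sR}{\mathsf R}
\nc{\BF}{\mathbb F}
\nc{\BD}{\mathbb D}
\nc{\bA}{\mathbf A}
\nc{\bC}{\mathbf C}
\nc{\bL}{\mathbf L}
\nc{\bM}{\mathbf M}
\nc{\bN}{\mathbf N}
\nc{\CE}{\mathcal E}
\nc{\CF}{\mathcal F}
\nc{\CG}{\mathcal G}
\nc{\CH}{\mathcal H}
\nc{\CK}{\mathcal K}
\nc{\CL}{\mathcal L}
\nc{\CM}{\mathcal M}
\nc{\CP}{\mathcal P}
\nc{\CQ}{\mathcal Q}
\nc{\sotimes}{\overset{!}\otimes}
\nc{\stotimes}{\overset{*}\otimes}

\begin{document}

\title{A direct proof of the trace theorem for automorphic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arinkin, Gaitsgory, Kazhdan, Raskin, Rozenblyum and Varshavsky identified shtuka cohomology,
and in particular the space of unramified automorphic functions, with a categorical trace on
$\Shv_\Nilp(\Bun_G)$. We give a proof that uses neither the stack of local systems, nor the
self-duality of $\Shv_\Nilp(\Bun_G)$, nor Xue's smoothness theorem. The last of these is reproved
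along the way, without Eichler--Shimura relations.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Overview}

\sssec{}

The paper \cite{AGKRRV3} shows that taking the trace of Frobenius turns the category of automorphic
sheaves with nilpotent singular support into the space of automorphic functions. Its proof combines three
substantial theories:

\begin{itemize}

\item The derived geometry of the stack of local systems with restricted variation, which is used to describe its
quasi-coherent sheaves and to construct Beilinson's spectral projector \cite[Parts I and II]{AGKRRV1};

\item The non-standard self-duality of $\Shv_\Nilp(\Bun_G)$, which is the main theorem of \cite{AGKRRV2};

\item The smoothness of shtuka cohomology \cite{Xue}, which rests on V.~Lafforgue's Eichler--Shimura relations and on a
version of Drinfeld's lemma for modules over Hecke algebras.

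\end{itemize}

We know of no other proof. The purpose of this paper is to give one that quotes none of the three.

\ssec{Statement of the result}

\sssec{}

Let $X$ be a smooth connected projective curve and $G$ a split reductive group over $k=\ol\BF_q$,
both defined over $\BF_q$. Sheaves have coefficients in $\sfe=\ol{\mathbb Q}_\ell$. Put
$$\bA:=\Rep(\cG)_\Ran,\qquad \bM:=\Shv(\Bun_G),\qquad \bC:=\Shv_\Nilp(\Bun_G).$$

An object $a\in\bA$ defines a Hecke functor $\sH_a$ on $\bM$, with kernel $\CK_a\in\Shv(\Bun_G\times\Bun_G)$.
Both $\sH_a$ and $\Frob_*$ preserve $\bC$. We wish to compare
$$\Sht^{\Tr}(a):=\Tr(\sH_a\circ\Frob_*,\bC)\quad\text{and}\quad
\Sht(a):=\on{C}^\cdot_c(\Bun_G,(\Frob,\id)^*\CK_a).$$

The following is the main theorem of \cite{AGKRRV3}.

\begin{mainthm} \label{t:main}
The functors $\Sht^{\Tr},\Sht:\bA\to\Vect$ are canonically isomorphic.
\end{mainthm}

At the unit object of $\bA$ the theorem reads
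\begin{equation} \label{e:functions}
\Tr(\Frob_*,\Shv_\Nilp(\Bun_G))\simeq\on{Funct}_c(\Bun_G(\BF_q)).
\end{equation}
On the generators of $\bA$ it gives the Shtuka Conjecture of \cite{AGKRRV1}, see Corollary \ref{c:shtuka}.
We also recover the remaining result of \cite{AGKRRV3}, that \eqref{e:functions} is given by the local term map
(Theorem \ref{t:lt}).

\ssec{Outline of the proof}

\sssec{}

Call an object of an $\bA$-module category \emph{lisse} if its Hecke transforms vary like local systems along the
curve (the precise definition is in Sect.~\ref{sss:lisse}). We prove three statements.

\medskip

\noindent(i) \emph{The functional $\Sht\in\bA^\vee$ is lisse.} The difficulty is that shtuka cohomology is not constructible,
so Drinfeld's lemma does not apply to it. We observe that a germ produced by a creation operator is \emph{fixed} by suitable
partial Frobenius maps. It therefore lies in a constructible subsheaf preserved by these maps, to which Drinfeld's lemma does apply.

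\medskip

\noindent(ii) \emph{There is a lisse object $\sR\in\bA$ that acts as the identity on lisse objects.} The lisse objects of $\bA$
form an ideal, which we show to be dualizable. For formal reasons a dualizable ideal has a unit, namely its dimension over $\bA$.

\medskip

\noindent(iii) \emph{The lisse objects of $\bM$ are those of $\bC$, and $\CK_\sR$ belongs to $\bM\otimes\bM$.}

\sssec{}

The theorem then follows from the chain
$$\Tr(\sH_a\circ\Frob_*,\bC)\simeq\Tr(\sH_{a\star\sR}\circ\Frob_*,\bM)\simeq\Sht(a\star\sR)\simeq\Sht(a).$$
The first step is the cyclicity of the trace, and the second is the formula for the trace of an operator of rank one.
We never have to identify the dual of $\bC$.

\ssec{Relation to earlier work}

\sssec{What is quoted}

We use the general formalism of $\ell$-adic sheaves, Hecke functors and shtukas. Beyond it, the proof of Theorem \ref{t:main}
quotes three results, each stated where it is needed:

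\begin{itemize}

\item The characterization of nilpotent singular support by Hecke functors (Theorem \ref{t:nilp});

\item Drinfeld's lemma for constructible sheaves (Theorem \ref{t:drinfeld});

\item The finiteness theorem for invariants of matrices (Sect.~\ref{sss:procesi}).

\end{itemize}

The first is a serious theorem, on which \cite{AGKRRV3} depends as well. It translates the definition of $\bC$ into
the language of Hecke functors, and involves neither Frobenius nor traces. The other two are classical.

\sssec{What is borrowed}

The plan of passing through $\Sht(-\star\sR)$ is that of \cite{AGKRRV3}. The idea of a projector given by a Hecke functor is Beilinson's;
only our construction of $\sR$ is different.

\medskip

Statement (i) is Xue's theorem. From \cite{Xue} we take the use of $V\boxtimes V^*\boxtimes V$ and of the ``Zorro'' identity
\eqref{e:zorro}; see \cite{Sa,EX} for developments of her method. Creation, annihilation and excursion operators, and the use of
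Frobenius translates of the diagonal, come from \cite{VLaf}.

\medskip

In (ii), the construction of Sect.~\ref{sss:monodromy} is due to Drinfeld and Lafforgue--Zhu \cite{LZ}, and Koszul complexes are already used in
\cite{AGKRRV1} to produce compact objects. The assertions in (iii) are known from \cite{AGKRRV1,AGKRRV2}, as is the idea of testing
them on fibers. We include direct proofs.

\ssec{Organization of the paper}

Sect.~\ref{s:hecke} contains recollections. Sects.~\ref{s:lisse}, \ref{s:unit} and \ref{s:kunneth} treat (i), (ii) and (iii), respectively.
Theorem \ref{t:main} is proved in Sect.~\ref{s:trace}. Sect.~\ref{s:lt} is a complement on local terms.

\ssec{Notations and conventions}

\sssec{}

DG categories are presentable and $\sfe$-linear, and $\Fun$ denotes the category of continuous functors.
For a scheme $S$ of finite type, $\Shv(S)$ is the ind-completion of the constructible derived category. A \emph{local system} has finite rank.
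For smooth $S$, the subcategory $\qLisse(S)\subset\Shv(S)$ consists of the objects whose cohomology sheaves are unions of local systems.

\medskip

We use the following generalities from \cite[Appendices E and F]{AGKRRV1}. For an algebraic stack, $\Shv(-)$ is compactly generated,
and an object with no cohomology sheaves is zero. The functor
$\boxtimes:\Shv(Z_1)\otimes\Shv(Z_2)\to\Shv(Z_1\times Z_2)$ is fully faithful and has a continuous right adjoint; we treat it as an inclusion.

\sssec{}

We keep the assumptions on $\on{char}(k)$ of \cite[Sects. 14.4.1 and D.1.1]{AGKRRV1}, which \cite{AGKRRV3} also inherits.
They are needed only for Theorem \ref{t:nilp}, and they pass from $G$ to $G\times G$.

\section{The Hecke action} \label{s:hecke}

This section fixes notation. Nothing in it is new.

\ssec{The category $\bA$}

Our reference is \cite[Sect. 11]{AGKRRV1}.

\sssec{}

The symmetric monoidal category $(\bA,\star)$ is generated by objects $[V,\CM]$, where $I$ is a finite set, $V$ is a representation of $\cG^I$ and
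$\CM\in\Shv(X^I)$. Such an object is compact if $V$ is finite-dimensional and $\CM$ is constructible. We have
$$[V,\CM]\star[V',\CM']\simeq[V\boxtimes V',\CM\boxtimes\CM'],\qquad [V,(\Delta_\psi)_*\CM]\simeq[V^\psi,\CM].$$
Here $\psi:I\to J$ is any map, $\Delta_\psi:X^J\to X^I$ is the induced morphism, and $V^\psi$ is the restriction of $V$ along $\cG^J\to\cG^I$.

\sssec{} \label{sss:rigid}

The category $\bA$ is rigid. By \cite[Chapter 1, Sect. 9]{GRo}, this has three consequences:

\begin{itemize}

\item There is a canonical equivalence of $\bA$-modules $\bA\simeq\bA^\vee=\Fun(\bA,\Vect)$;

\item An $\bA$-module is dualizable over $\bA$ if and only if it is dualizable as a DG category;

\item A continuous right adjoint of an $\bA$-linear functor is $\bA$-linear.

\end{itemize}

\sssec{} \label{sss:components}

A functional $T\in\bA^\vee$ is determined by its \emph{components} $T_I(V)\in\Shv(X^I)$, defined by
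$$T([V,\CM])\simeq\on{C}^\cdot(X^I,T_I(V)\sotimes\CM).$$
They satisfy $\Delta_\psi^!T_I(V)\simeq T_J(V^\psi)$. For finite-dimensional $V$, the functor $T\mapsto T_I(V)$ preserves products, since products of
functionals are computed objectwise on compact objects.

\ssec{Hecke functors and their kernels}

\sssec{}

Let $Z$ be a stack. Geometric Satake gives an action of $\Rep(\cG^I)$ on $\Shv(Z\times\Bun_G\times X^I)$, linear over $(\Shv(X^I),\sotimes)$.
We denote it by $V*-$, and put $\sH(V,\CF):=V*(\CF\boxtimes\omega_{X^I})$. The category $\bA$ acts on $\Shv(Z\times\Bun_G)$ by
$$[V,\CM]\star\CF=p_*(\sH(V,\CF)\sotimes\CM),$$
where $p$ is the projection along $X^I$. For $Z=\on{pt}$ we also write $\sH_a$ for $a\star-$.

\sssec{}

For $\CQ\in\Shv(\Bun_G\times\Bun_G)$ and $\CF\in\bM$, put
$$\Phi_\CQ(\CF):=(p_2)_!(p_1^*\CF\stotimes\CQ),\qquad \tau(\CQ):=\on{C}^\cdot_c(\Bun_G,(\Frob,\id)^*\CQ).$$

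There are two commuting actions of $\bA$ on $\Shv(\Bun_G\times\Bun_G)$. We write $\star_1$ for the action along the first factor and $\star$ for
the action along the second. By definition, $\CK_a=a\star\Delta_!\sfe$ and $\Sht(a)=\tau(\CK_a)$. For irreducible $V$, exchanging the two ends of the Hecke
stack gives
\begin{equation} \label{e:swap}
[V,\CM]\star_1\Delta_!\sfe\simeq[V^*,\CM]\star\Delta_!\sfe.
\end{equation}

The Satake sheaves are universally locally acyclic and have proper support, so the action of $\bA$ can also be written in terms of $*$-pullback and
$!$-pushforward. By base change, $\CQ\mapsto\Phi_\CQ$ is then $\bA$-linear. In particular, $\Phi_{\CK_a}\simeq\sH_a$. For the same reason,
\begin{equation} \label{e:sht}
\Sht([V,\CM])\simeq\on{C}^\cdot(X^I,\Sht_I(V)\stotimes\CM),
\end{equation}
where $\Sht_I(V)\in\Shv(X^I)$ is the $!$-pushforward of the Satake sheaf from the stack of shtukas with legs indexed by $I$.

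\ssec{Nilpotent singular support}

The global nilpotent cone is half-dimensional \cite[Appendix D]{AGKRRV1}. The next statement is
\cite[Theorems 14.2.4 and 14.4.3]{AGKRRV1}; part (a) goes back to \cite{NY}.

\begin{thm} \label{t:nilp}
Let $\CF\in\bM$.

\smallskip

\noindent{\em(a)} If $\CF\in\bC$, then $\sH(V,\CF)\in\bC\otimes\qLisse(X)^{\otimes I}$ for all $I$ and all $V\in\Rep(\cG^I)$.

\smallskip

\noindent{\em(b)} If $\sH(V,\CF)\in\bM\otimes\qLisse(X)$ for all $V\in\Rep(\cG)$, then $\CF\in\bC$.
\end{thm}

\section{Shtuka cohomology is lisse} \label{s:lisse}

In this section a \emph{sheaf} is an object of the heart of the usual t-structure on $\Shv(-)$, so it is the union of its constructible subsheaves.
All restrictions and stalks are $*$-pullbacks.

\ssec{Statement of the result}

\sssec{}

By a \emph{shtuka system} we mean a collection of $\sfe$-linear functors $\CH_I$, from finite-dimensional representations of $\cG^I$ to sheaves on $X^I$,
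with the following data, functorial in $V$:

\begin{itemize}

\item Fusion isomorphisms $\Delta_\psi^*\CH_I(V)\simeq\CH_J(V^\psi)$ for all maps $\psi:I\to J$, compatible with composition;

\item Commuting isomorphisms $F_i:\Frob_i^*\CH_I(V)\to\CH_I(V)$ for $i\in I$, where $\Frob_i$ is the Frobenius of the $i$-th factor of $X^I$.

\end{itemize}

We require that under fusion $F_j$ corresponds to the product of the $F_i$ with $\psi(i)=j$. The empty product is the identity.

\medskip

The cohomology sheaves of $\Sht_I(V)$ in any fixed degree form a shtuka system, with $F_i$ the partial Frobenius maps \cite[Sects. 3--4]{VLaf}.
(The quotient by a central lattice taken there plays no role in this construction.)

\begin{thm} \label{t:lisse}
In a shtuka system, every $\CH_I(V)$ is a union of local systems. In particular, $\Sht_I(V)\in\qLisse(X^I)$.
\end{thm}

The proof occupies the rest of this section. We put $S:=X^I$.

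\ssec{Torsion-free sheaves}

\sssec{}

Let $Z$ be an affine scheme over $S$. By a section over $Z$ of a sheaf on $S$ we mean an $\ell$-adic section of the pullback of one of its constructible subsheaves.
Sections over the henselization $S_{(x)}$ at $x\in S(k)$ are the same as elements of the stalk at $x$. A section that vanishes at a point of $Z$ vanishes at all
generizations of this point. A section of a local system over a connected scheme vanishes everywhere or nowhere.

\medskip

Call a sheaf on $S$ \emph{torsion-free} if each of its non-zero subsheaves has a non-zero generic stalk. The \emph{saturation} of a subsheaf is the largest
subsheaf with the same generic stalk.

\begin{lem} \label{l:tf}
Let $\CF$ be a torsion-free sheaf on $S$.

\smallskip

\noindent{\em(a)} Every specialization map from a stalk of $\CF$ to its geometric generic stalk is injective.

\smallskip

\noindent{\em(b)} Let $Z$ be integral and dominant over $S$. If two sections of $\CF$ over $Z$ agree at one geometric point, they agree at all of them.

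\smallskip

\noindent{\em(c)} The saturation of a constructible subsheaf of $\CF$ is constructible.
\end{lem}

\begin{proof}

Let $\CG\subset\CF$ be constructible, and let $j:U\hookrightarrow S$ be a dense open on which it is a local system. The map from $\CG$ to the underived direct image
$j_*j^*\CG$ is injective, since its kernel is generically zero. As $S$ is normal, this gives (a). By (a), a section over $Z$ vanishes at a given point if and only if it vanishes
at the generic point, whence (b).

\medskip

By (a) again, the stalks of the saturation $\ol\CG$ have dimension at most the generic rank of $\CG$. So $j^*\ol\CG=j^*\CG$, and $\ol\CG$ embeds into $j_*j^*\CG$.
This gives (c), because constructible sheaves are Noetherian objects.
\end{proof}

\ssec{Invariant germs}

\sssec{}

Fix a shtuka system and a representation $V$ of $\cG^I$. Consider the sheaves
$$\CF:=\CH_I(V)\ \text{ on } S,\qquad \CE:=\CH_{I\sqcup I\sqcup I}(V\boxtimes V^*\boxtimes V)\ \text{ on } S^3.$$
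By fusion, the maps $\sfe\to V^*\otimes V$ and $V\otimes V^*\to\sfe$ induce the creation and annihilation maps
$$\cre:p_1^*\CF\to\CE\ \text{ over }\{y_2=y_3\},\qquad \ann:\CE\to p_3^*\CF\ \text{ over }\{y_1=y_2\}.$$
The duality between $V$ and $V^*$ implies that
\begin{equation} \label{e:zorro}
\ann\circ\cre=\id\quad\text{over }\{y_1=y_2=y_3\}.
\end{equation}

\sssec{}

Let $x\in S(k)$. After replacing $q$ by a power, and the $F_i$ by their iterates, we may assume that $x$ is rational. For $i\in I$, let $\phi_i$ be the product of the
two partial Frobenius maps of $\CE$ attached to $i$ in the second and third copies of $I$. The argument rests on the identity
\begin{equation} \label{e:invariant}
\phi_i(\cre(s))=\cre(s)\ \text{ in } \CE_{(x,x,x)},\qquad s\in\CF_x.
\end{equation}

To see it, note that over $\{y_2=y_3\}$ the map $\phi_i$ is a single partial Frobenius map of $\CH_{I\sqcup I}(V\boxtimes(V^*\otimes V))$. By functoriality, $\cre$ intertwines it with
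the corresponding map of $\CH_{I\sqcup I}(V\boxtimes\sfe)=p_1^*\CF$, and that map is the identity.

\medskip

We will use \eqref{e:invariant} twice: on $S\times S\times\{x\}$ and on $\{x\}\times\{x\}\times S$.

\begin{prop} \label{p:tf}
The sheaves of a shtuka system are torsion-free.
\end{prop}

\begin{proof}

A non-zero sheaf has a non-zero stalk at some closed point. So it suffices to show that a non-zero $s\in\CF_x$, viewed as a section over $S_{(x)}$, is non-zero at the generic point.

\medskip

Let $Z$ be the henselization of $S\times S\times\{x\}$ at $(x,x,x)$, and let $\sigma$ be the section of $\CE$ over $Z$ with germ $\cre(s)$.
On the diagonal of $Z$, the section $\ann(\sigma)$ of the constant sheaf $\CF_x$ equals $s$, by \eqref{e:zorro}. So $\sigma$ vanishes nowhere on the diagonal.
By \eqref{e:invariant}, the isomorphism $\prod_i\phi_i$ takes $(\id\times\Frob)^*\sigma$ to $\sigma$. Hence $\sigma$ vanishes nowhere on the graph of $\Frob^m$, for any $m\geq0$.

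\medskip

These graphs are dense in $Z$. Indeed, choose coordinates on $S$ at $x$ defined over $\BF_q$, and let $f=\sum c_{\alpha\beta}t^\alpha u^\beta$ be a non-zero function on $Z$.
Pick $c_{\alpha\beta}\neq0$ with $|\beta|$ minimal. For $q^m>|\alpha|$, the coefficient of $t^{\alpha+q^m\beta}$ in $f(t,t^{q^m})$ is $c_{\alpha\beta}$.

\medskip

Choose a constructible subsheaf containing $\sigma$. It is a local system on a dense open subset of the integral scheme $Z$, and one of the graphs meets this subset.
Thus $\sigma$ is non-zero at the generic point of $Z$, and therefore at every point. Finally, the restriction of $\sigma$ to $S_{(x)}\times\{x\}\times\{x\}$ is the image of the
section $s$ under $\cre$. So $s$ vanishes nowhere.
\end{proof}

\sssec{}

We use Drinfeld's lemma in the following form, which is contained in \cite[Theorem 1.3]{HRS}.

\begin{thm} \label{t:drinfeld}
Let $\CG$ be a \emph{constructible} sheaf on $X^I$ with commuting isomorphisms $\Frob_i^*\CG\simeq\CG$, $i\in I$. Then $\CG$ belongs to the thick subcategory
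generated by external products of constructible complexes on $X$.
\end{thm}

\begin{prop} \label{p:extend}
Let $\CF$ be a sheaf of a shtuka system and let $x=(x_i)\in S(k)$. Every $s\in\CF_x$ is the value at $x$ of a section of $\CF$ over $\prod_iX_{(x_i)}$.
\end{prop}

\begin{proof}

Let $\CE'$ be the restriction of $\CE$ to $\{x\}\times\{x\}\times S$. It belongs to the shtuka system
$$(J,W)\mapsto\CH_{I\sqcup I\sqcup J}(V\boxtimes V^*\boxtimes W)|_{\{x\}\times\{x\}\times X^J},$$
so it is torsion-free. The $\phi_i$ restrict to commuting isomorphisms $\Frob_i^*\CE'\simeq\CE'$.

\medskip

Among the constructible subsheaves of $\CE'$ whose stalk at $x$ contains $\cre(s)$, choose one, $\CG$, of minimal generic rank. By Lemma \ref{l:tf}(c) we may take it saturated.
It is then unique: if $\CG'$ is another one, minimality applied to $\CG\cap\CG'$ shows that $\CG$ and $\CG'$ have the same generic stalk.
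By \eqref{e:invariant}, the subsheaf $\phi_i(\Frob_i^*\CG)$ has the same properties, so it equals $\CG$. Thus Theorem \ref{t:drinfeld} applies to $\CG$.

\medskip

The map from $R\Gamma(\prod_iX_{(x_i)},-)$ to the stalk at $x$ is an isomorphism on external products, by the K\"unneth formula applied to \'etale neighborhoods of the $x_i$.
Hence it is an isomorphism on $\CG$. So $\cre(s)$ extends to a section of $\CE'$ over $\prod_iX_{(x_i)}$. Now apply $\ann:\CE'\to\CF$ and use \eqref{e:zorro}.
\end{proof}

\ssec{Proof of Theorem \ref{t:lisse}}

\sssec{}

Let $x\in S(k)$, and let $\xi:\on{Spec}K\to S_{(x)}$ be a geometric generic point. We claim that the specialization map $\CF_x\to\CF_\xi$ is bijective.
It is injective by Proposition \ref{p:tf}.

\medskip

Let $t\in\CF_\xi$. It lies in a constructible subsheaf, and this subsheaf is a local system near some $x'\in S(k)$. Lift $\on{Spec}K\to S$ to a point $\xi'$ of $S_{(x')}$.
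Then $t=t'(\xi')$ for a section $t'$ of $\CF$ over $S_{(x')}$.

\medskip

Apply Proposition \ref{p:extend} to the sheaf $\CE$ at the point $(x',x,x)$. It yields a section $\sigma$ of $\CE$ over $S_{(x')}\times S_{(x)}\times S_{(x)}$ with
$\sigma(x',x,x)=\cre(t'(x'))$. The restriction of $\CE$ to $\{y_2=y_3\}$ is torsion-free, by fusion and Proposition \ref{p:tf}. So Lemma \ref{l:tf}(b), for the integral
scheme $S_{(x')}\times S_{(x)}$, gives
$$\sigma(\xi',\xi,\xi)=\cre(t).$$

Since $\xi'$ and $\xi$ define the same $K$-point of $S$, we can form $\ann(\sigma(\xi',\xi,-))$. This is a section of $\CF$ over the integral scheme $\on{Spec}K\times S_{(x)}$.
Let $s\in\CF_x$ be its value at $x$. By Lemma \ref{l:tf}(b), it agrees at every point with the pullback of the section $s$ from $S_{(x)}$. Therefore
$$s(\xi)=\ann(\sigma(\xi',\xi,\xi))=\ann(\cre(t))=t,$$
which proves the claim.

\sssec{}

By Lemma \ref{l:tf}(c), $\CF$ is the union of its saturated constructible subsheaves $\CG$. For such a $\CG$ the quotient $\CF/\CG$ is torsion-free, so $\CG_x\to\CG_\xi$ is also bijective.
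By Lemma \ref{l:tf}(a), the map from the constant sheaf $\CG_x$ to $\CG|_{S_{(x)}}$ is then bijective on all stalks. As $x$ is arbitrary, $\CG$ is a local system.
\qed

\begin{rem}
The properness of $X$ was not used, so the argument applies equally to shtukas with level structure.
\end{rem}

\section{The lisse ideal and its unit} \label{s:unit}

In this section and the next we assume that $X$ has positive genus. The case of $\mathbb P^1$ is easier, and is treated in Sect.~\ref{sss:P1}.

\ssec{Lisse objects}

\sssec{} \label{sss:null}

The curve $X$ is a $K(\pi,1)$: the category $\qLisse(X)$ is the ind-completion of the bounded derived category of local systems. Moreover,
$\qLisse(X^I)\simeq\qLisse(X)^{\otimes I}$. For both facts see \cite[Appendix E]{AGKRRV1}.

\medskip

Call $\CM\in\Shv(X^I)$ \emph{null} if $\on{C}^\cdot(X^I,\CL\stotimes\CM)=0$ for every local system $\CL$. It is enough to test external products $\CL$.
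Hence, if $\CM$ is null, so is every $\CM\boxtimes\CM'$.

\medskip

Local systems are compact in $\Shv(X^I)$ and, up to shift, stable under Verdier duality. So the embedding of $\qLisse(X^I)$ has a continuous right adjoint, which is also its dual.
This adjoint is the quotient by the null objects. Consequently, for any DG category $\bN$,
\begin{equation} \label{e:null}
\bN\otimes\qLisse(X^I)\subset\bN\otimes\Shv(X^I)\simeq\Fun(\Shv(X^I),\bN)
\end{equation}
consists of the functors that kill the null objects.

\sssec{} \label{sss:lisse}

Let $\bN$ be an $\bA$-module. We call $n\in\bN$ \emph{lisse} if $[V,\CM]\star n=0$ for all $I$, all $V$ and all null $\CM$.
The lisse objects form a submodule $\bN^\lis$, closed under colimits, and $\bA$-linear functors preserve them. Put
$$\bL:=\bA^\lis\simeq(\bA^\vee)^\lis.$$
If $a\in\bL$, then $a\star n$ is lisse for every $n\in\bN$.

\medskip

By Sect.~\ref{sss:null}, the following conditions on $T\in\bA^\vee$ are equivalent: $T$ is lisse; $T([V,\CM])=0$ whenever $\CM$ is null; all components $T_I(V)$ lie in $\qLisse(X^I)$.
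Thus \eqref{e:sht} and Theorem \ref{t:lisse} give:

\begin{cor} \label{c:sht lisse}
The object $\Sht\in\bA^\vee$ is lisse.
\end{cor}

\ssec{The unit}

The goal of this section is the following statement.

\begin{thm} \label{t:unit}
There is a canonical object $\sR\in\bL$, together with isomorphisms $u:\sR\star n\simeq n$ for all lisse objects $n$ of dualizable $\bA$-modules.
They are functorial in $n$ and compatible with $\bA$-linear functors.
\end{thm}

We deduce it from the next proposition, whose proof is postponed to Sect.~\ref{ss:cg}.

\begin{prop} \label{p:cg}
The category $\bL$ is compactly generated.
\end{prop}

\sssec{Proof of Theorem \ref{t:unit}}

By Proposition \ref{p:cg} and rigidity, $\bL$ is dualizable in the symmetric monoidal category of $\bA$-modules. Let $\sR\in\bA$ be its dimension, i.e., the image of the unit object under
$$\bA\overset{\on{coev}}\longrightarrow\bL^\vee\otimes_\bA\bL\overset{\on{ev}}\longrightarrow\bA.$$
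Every object of the middle term is lisse, so $\sR\in\bL$.

\medskip

Let $i:\bL\to\bA$ be the embedding. The two functors $\id\otimes i$ and $i\otimes\id$ from $\bL\otimes_\bA\bL$ to $\bL$ both become $i\otimes i$ after composing with $i$.
Since $i$ is fully faithful, they are canonically isomorphic as $\bA$-linear functors. Insert them as the second arrow in
$$\bL\overset{\on{coev}\otimes\id}\longrightarrow\bL^\vee\otimes_\bA\bL\otimes_\bA\bL\rightrightarrows\bL^\vee\otimes_\bA\bL\overset{\on{ev}}\longrightarrow\bA.$$
With $\id\otimes i$ the composite is $\sR\star i(-)$. With $i\otimes\id$ it is $i$, by the duality axiom. We obtain an $\bA$-linear isomorphism between $\sR\star-$ and the identity of $\bL$.

\medskip

Now let $\bN$ be a dualizable $\bA$-module. The functor
$$\bN\otimes_\bA\bL\simeq\Fun_\bA(\bN^\vee,\bL)\to\Fun_\bA(\bN^\vee,\bA)\simeq\bN$$
is fully faithful. Its image is $\bN^\lis$, since a functor is killed by $[V,\CM]$ exactly when all its values are. Tensoring the above isomorphism with $\bN$ gives $u$.
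\qed

\ssec{Compact generation} \label{ss:cg}

\sssec{}

Fix $x\in X(k)$. Since $X$ is proper, $\pi_1(X,x)$ is topologically finitely generated and $\pi_1(X^I)=\pi_1(X)^I$ \cite[Exp. X]{SGA1}.
Let $\Gamma\subset\pi_1(X,x)$ be a dense subgroup, generated as a monoid by $\gamma_1,\dots,\gamma_n$.

\medskip

We need a condition under which a product of objects of $\qLisse(X^I)$, formed in $\Shv(X^I)$, stays in $\qLisse(X^I)$.

\begin{lem} \label{l:product}
Let $\CF_\alpha\in\qLisse(X^I)$ be a family of objects. Suppose that $\sfe[\Gamma^I]$ acts on the stalks of all their cohomology sheaves through a single finite-dimensional quotient $\Lambda$.
Then $\prod_\alpha\CF_\alpha\in\qLisse(X^I)$.
\end{lem}

\begin{proof}

We first check that products in $\Shv(X^I)$ have bounded amplitude. They are left t-exact. Let $\CF$ be a product of objects in non-positive perverse degrees, and let $j>2|I|$.
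There are no $\on{Ext}^j$ between perverse sheaves on $X^I$, so $\Hom(\CP[-j],\CF)=0$ for every perverse sheaf $\CP$. By \cite{Be1}, $\CF$ is a filtered colimit of objects represented by
bounded complexes of perverse sheaves. Taking for $\CP$ the $j$-cocycles of these complexes, we get ${}^pH^j(\CF)=0$.

\medskip

We may therefore assume that the $\CF_\alpha$ are uniformly bounded, and then that they all lie in one degree. Filtering by powers of the radical of $\Lambda$ and passing to isotypic components,
we reduce to the case $\CF_\alpha=\CL\otimes W_\alpha$, with a fixed local system $\CL$ and vector spaces $W_\alpha$. Here the product is $\CL\otimes\prod_\alpha W_\alpha$, because
$R\!\Hom(\CM,\CL)$ is finite-dimensional for constructible $\CM$.
\end{proof}

\sssec{Monodromy} \label{sss:monodromy}

For a representation $W$ of $\cG$, put $W_x:=[W,\delta_x]\in\bA$. The functor $W\mapsto W_x$ is symmetric monoidal.
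We regard objects $T\in\bL$ as functionals. Since $\cG$ is reductive, there is a graded $\cG$-module $E(T)$ with
$$H^\cdot(T(W_x))\simeq(W\otimes E(T))^\cG,$$
functorially in $W$. It is obtained by taking for $W$ the regular representation, so $E$ sends exact triangles to long exact sequences.
For $W\in\Rep(\cG^I)$, the $!$-fiber of $T_I(W)$ at $(x,\dots,x)$ has cohomology $(W\otimes E(T))^\cG$. In particular, $E(T)=0$ implies $T=0$.

\medskip

Fix a faithful self-dual finite-dimensional representation $V$ of $\cG$ containing the trivial one. The complex $T(V_x\star a)$ is the $!$-fiber at $x$ of
$(a\star T)_{\{1\}}(V)\in\qLisse(X)$. So each $\gamma\in\Gamma$ acts on it, naturally in $T\in\bL$ and $a\in\bA$. In other words, $\gamma$ is an automorphism of the endofunctor $V_x\star-$ of $\bL$.
Its trace along $V_x$ is an endomorphism of the identity functor of $\bL$, the \emph{excursion operator}
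$$f_\gamma:T\to V^*_x\star V_x\star T\overset{\gamma}\to V^*_x\star V_x\star T\to T.$$

Taking $a=W_x$, we get an action of $\Gamma$ on $(V\otimes W\otimes E(T))^\cG$, natural in $W$. Equivalently, we get a $\cG$-equivariant action $\rho$ of $\Gamma$ on $V\otimes E(T)$.
It is locally finite, because it comes from unions of local systems. View $\rho(\gamma)$ as a matrix with entries in $\End(E(T))$. By construction:

\begin{itemize}

\item $f_\gamma$ acts on $E(T)$ as the trace of the matrix $\rho(\gamma)$;

\item The monodromy of $(W_x\star T)_I(V^{\boxtimes I})$ in the $i$-th variable acts on the cohomology $(V^{\otimes I}\otimes W\otimes E(T))^\cG$ of its fiber by $\rho$,
applied to the $i$-th factor $V$ and to $E(T)$.

\end{itemize}

The monodromies in two different variables commute, for every $W$. Hence the entries of all the matrices $\rho(\gamma)$ generate a \emph{commutative} algebra $B\subset\End(E(T))$.

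\medskip

It follows that $f_\gamma$ is locally finite on $E(T)$. Indeed, given $v\in E(T)$, some non-zero polynomial in $\rho(\gamma)$ kills $V\otimes v$. So the matrix $\rho(\gamma)$ satisfies this
polynomial over the ring $B/\on{Ann}(v)$. Its trace then takes only finitely many values, all in $\sfe$, on the spectrum of this ring, and so it is algebraic over $\sfe$.

\sssec{Invariants of matrices} \label{sss:procesi}

We use the following theorem \cite[Theorem 3.4]{Pr}. The algebra of conjugation-invariant polynomial functions on $\End(V)^n$ is generated by the traces of finitely many words $w_1,\dots,w_m$.
The algebra $\Xi$ of conjugation-equivariant polynomial maps $\End(V)^n\to\End(V)$ is a finite module over it.

\medskip

Let $f_j$ be the excursion operator of $w_j(\gamma_1,\dots,\gamma_n)$. For $c\in\sfe^m$, let $\kappa_c:\bL\to\bL$ be the composition of the $m$ functors
$$T\mapsto\on{Cone}(f_j-c_j:T\to T).$$
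It preserves limits and colimits in $\bL$.

\sssec{Proof of Proposition \ref{p:cg}}

We will show that the continuous functors $i\circ\kappa_c:\bL\to\bA$ are jointly conservative and preserve limits. They then have left adjoints, and these send the compact objects of $\bA$ to
a family of compact generators of $\bL$.

\medskip

\noindent\emph{Conservativity.} Let $T\neq0$. The $f_j$ are commuting locally finite operators on $E(T)\neq0$, so some joint generalized eigenspace $E(T)_c$ is non-zero.
On it each $f_j-c_j$ has a non-zero kernel. By the long exact sequence, the condition $E(-)_c\neq0$ survives each of the $m$ cones. So $\kappa_c(T)\neq0$.

\medskip

\noindent\emph{Limits.} It suffices to show that for any family $T_\alpha\in\bL$, the product $P:=\prod_\alpha\kappa_c(T_\alpha)$, formed in $\bA$, is lisse. For then it is also the product in $\bL$.

\medskip

By the long exact sequences, $(f_j-c_j)^{2^m}$ kills $E(\kappa_c(T_\alpha))$. Since $B$ is commutative, we can evaluate elements of $\Xi$ at the matrices $\rho(\gamma_1),\dots,\rho(\gamma_n)$.
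Thus these matrices act on $V\otimes E(\kappa_c(T_\alpha))$ through the algebra
$$\Xi/\big((\on{tr}w_1-c_1)^{2^m},\dots,(\on{tr}w_m-c_m)^{2^m}\big),$$
which is finite-dimensional and independent of $\alpha$. The monodromy of $\kappa_c(T_\alpha)_I(V^{\boxtimes I})$ acts through the $I$-th tensor power of this algebra.
By Sect.~\ref{sss:components} and Lemma \ref{l:product}, we get $P_I(V^{\boxtimes I})\in\qLisse(X^I)$ for all $I$.

\medskip

Every irreducible representation of $\cG$ is a summand of a positive tensor power of $V$. So for irreducible $W$, the component $P_J(W)$ is a summand of the $!$-restriction of some $P_I(V^{\boxtimes I})$ to a diagonal.
Hence $P$ is lisse.
\qed

\section{Lisse objects on $\Bun_G$} \label{s:kunneth}

\ssec{Comparison with nilpotent singular support}

\begin{prop} \label{p:strong}
Let $Z$ be a stack and $\bN:=\Shv(Z\times\Bun_G)$. The action of $\Rep(\cG)$ on $\Shv(Z\times\Bun_G\times X)$ preserves the subcategory $\bN_0:=\bN^\lis\otimes\qLisse(X)$.
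\end{prop}

\begin{proof}

Let $r$ be the right adjoint of the embedding $\bN\otimes\Shv(X)\subset\Shv(Z\times\Bun_G\times X)$. For constructible $\CM\in\Shv(X)$, the functor $p_*(-\sotimes\CM)$ is right adjoint to
$-\boxtimes\BD\CM$, where $\BD$ is Verdier duality. So $r(n)$, viewed as a functor $\Shv(X)\to\bN$, is $\CM\mapsto p_*(n\sotimes\CM)$. In particular, the counit $r(n)\to n$ is an isomorphism on
$!$-fibers at $x\in X(k)$.

\medskip

Let $n=\CF\boxtimes\CL$, with $\CF\in\bN^\lis$ and $\CL$ a local system. Then $r(V*n)$ is the functor $\CM\mapsto[V,\CL\sotimes\CM]\star\CF$. It takes values in $\bN^\lis$ and kills the null objects.
By \eqref{e:null} and continuity, $r(V*n)\in\bN_0$ for all $n\in\bN_0$.

\medskip

Now let $n\in\bN_0$, and let $V$ be finite-dimensional. The map
$$r(V^**r(V*n))\to r(V^**V*n)$$
is a morphism in $\bN_0$. It is an isomorphism on $!$-fibers at $x$, since taking the fiber commutes with the action of $\Rep(\cG)$. The fiber functor is conservative on $\qLisse(X)$, hence on
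$\bN\otimes\qLisse(X)\simeq\Fun(\bN^\vee,\qLisse(X))$. So the map is an isomorphism.

\medskip

The coevaluation $n\to V^**V*n$ factors through $r(V^**V*n)$, and therefore through $V^**r(V*n)$. By adjunction, the identity of $V*n$ factors through $r(V*n)$.
Thus $V*n$ is a retract of an object of $\bN_0$.
\end{proof}

\begin{cor} \label{c:nilp}
We have $\bC=\bM^\lis$.
\end{cor}

\begin{proof}
Theorem \ref{t:nilp}(a) gives $\bC\subset\bM^\lis$. Proposition \ref{p:strong} and Theorem \ref{t:nilp}(b) give the converse.
\end{proof}

\ssec{The kernel of $\sR$}

\begin{lem} \label{l:fibers}
An object $\CF\in\Shv_\Nilp(\Bun_G)$ whose $!$-fibers at all $k$-points vanish is zero.
\end{lem}

\begin{proof}

Suppose that $\CF$ is non-zero on a smooth connected affine chart $S$. Consider the irreducible subquotients of the perverse cohomologies of $\CF|_S$. Their singular supports have pure dimension $\dim S$ by \cite{Be2},
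so they are unions of irreducible components of the nilpotent cone in $T^*S$. Thus only finitely many singular supports occur, and hence only finitely many supports.

\medskip

Let $W$ be a maximal support. After shrinking $S$, we may assume that $W$ is smooth and is the only support, so that $\CF|_S$ is a non-zero object of $\Shv(W)$.
The locus where a perverse sheaf on $W$ is locally constant is determined by its singular support. So there is a single dense open $U\subset W$ on which all the subquotients are locally constant.
Then $\CF|_U$ is a non-zero object of $\qLisse(U)$, and its $!$-fibers are non-zero.
\end{proof}

\begin{prop} \label{p:kunneth}
The object $\CK_\sR$ belongs to $\bC\otimes\bC\subset\bM\otimes\bM$.
\end{prop}

\begin{proof}

The object $\CK_\sR$ is lisse for the action $\star$, because $\sR$ is. By \eqref{e:swap}, it is also lisse for $\star_1$. Let $\CQ$ be the cone of the counit map $\boxtimes\circ\boxtimes^R(\CK_\sR)\to\CK_\sR$,
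where $\boxtimes^R$ is the right adjoint of $\bM\otimes\bM\to\Shv(\Bun_G\times\Bun_G)$. By rigidity, $\boxtimes^R$ is linear for both actions. So $\CQ$ is lisse for both.

\medskip

Regard $\CQ$ as a sheaf on $\Bun_{G\times G}$. The Hecke functor of a representation $V_1\boxtimes V_2$ of $\cG\times\cG$ is the composition of two commuting Hecke functors, one along each factor.
Applying Proposition \ref{p:strong} to each in turn, we see that $\CQ$ satisfies the hypothesis of Theorem \ref{t:nilp}(b) for $G\times G$. Hence $\CQ$ has nilpotent singular support.

\medskip

On the other hand, $\CQ$ is right orthogonal to $(y_1)_!\sfe\boxtimes(y_2)_!\sfe$ for all $y_1,y_2\in\Bun_G(k)$, so its $!$-fibers vanish. By Lemma \ref{l:fibers} for $G\times G$, we have $\CQ=0$.
Thus $\CK_\sR\in\bM\otimes\bM$. Finally, $\CK_\sR\simeq\sR\star_1(\sR\star\CK_\sR)$ by Theorem \ref{t:unit}, so it lies in $\bC\otimes\bC$ by Corollary \ref{c:nilp}.
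\end{proof}

\section{Calculating the trace} \label{s:trace}

\ssec{Operators of rank one}

\begin{lem} \label{l:trace}
For $\CQ\in\bM\otimes\bM$ there is a functorial isomorphism $\Tr(\Phi_\CQ\circ\Frob_*,\bM)\simeq\tau(\CQ)$.
\end{lem}

\begin{proof}
Both sides are continuous in $\CQ$. So it suffices to construct the isomorphism for $\CQ=\CF_1\boxtimes\CF_2$, functorially in $\CF_1$ and $\CF_2$. Since $\Frob_*\simeq\Frob_!$, the projection formula gives
$$\Phi_\CQ(\Frob_*\CF)\simeq\lambda(\CF)\otimes\CF_2,\qquad \lambda(\CF):=\on{C}^\cdot_c(\Bun_G,\Frob^*\CF_1\stotimes\CF).$$
The trace of this functor is $\lambda(\CF_2)=\tau(\CQ)$.
\end{proof}

\ssec{Proof of Theorem \ref{t:main}}

\sssec{} \label{sss:proof}

Suppose that $X$ has positive genus, and let $\iota:\bC\to\bM$ be the embedding. By Theorem \ref{t:unit} and Corollary \ref{c:nilp}, the functor $\sH_\sR$ is a retraction of $\bM$ onto $\bC$.
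In particular, $\bC$ is dualizable. For $a\in\bA$, view $\sH_{a\star\sR}\circ\Frob_*$ as a functor $\beta_a:\bM\to\bC$. Then
\begin{align*}
\Sht^{\Tr}(a)&\simeq\Tr(\beta_a\circ\iota,\bC)&&\text{by Theorem \ref{t:unit} for }\bM,\\
&\simeq\Tr(\iota\circ\beta_a,\bM)&&\text{by cyclicity of the trace,}\\
&\simeq\tau(\CK_{a\star\sR})=(\sR\star\Sht)(a)&&\text{by Proposition \ref{p:kunneth} and Lemma \ref{l:trace},}\\
&\simeq\Sht(a)&&\text{by Corollary \ref{c:sht lisse} and Theorem \ref{t:unit} for }\bA^\vee.
\end{align*}
Each isomorphism is functorial in $a$. None depends on the choices of Sect.~\ref{ss:cg}, which served only to prove that $\bL$ is dualizable.

\sssec{} \label{sss:P1}

If $X=\mathbb P^1$, the Hitchin base is a point. So the singular support condition is empty, both for $G$ and for $G\times G$, and $\bC=\bM$.
The cone of $\boxtimes\circ\boxtimes^R(\CK_a)\to\CK_a$ has zero $!$-fibers, so it vanishes by Lemma \ref{l:fibers}, whose proof does not involve the genus.
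Thus $\CK_a\in\bM\otimes\bM$, and the theorem is Lemma \ref{l:trace} for $\CQ=\CK_a$.
\qed

\sssec{}

Passing to components, and using \eqref{e:sht} and Theorem \ref{t:lisse}, we obtain the Shtuka Conjecture:

\begin{cor} \label{c:shtuka}
For $V\in\Rep(\cG^I)$, the trace along $\bC$ of the functor
$$\sH(V,-)\circ\Frob_*:\bC\to\bC\otimes\qLisse(X^I)$$
is canonically isomorphic to $\Sht_I(V)\stotimes\omega_{X^I}$.
\end{cor}

The factor $\omega_{X^I}$ reflects our normalization $\sH(\sfe,\CF)=\CF\boxtimes\omega_{X^I}$.

\section{Local terms} \label{s:lt}

\ssec{Statement of the result}

\sssec{}

As in the corresponding part of \cite{AGKRRV3}, we now assume that $\iota$ has a continuous right adjoint $\iota^R$. This is needed to formulate the statement.
It is \cite[Conjecture 14.1.8]{AGKRRV1}, which has since been proved in \cite{GRa}.

\medskip

The local term map is the composition
$$\on{LT}:\Tr(\Frob_*,\bC)\to\Tr(\Frob_*,\bM)\to\on{Funct}_c(\Bun_G(\BF_q)).$$
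The first arrow is induced by $\iota$. The value of the second at $y\in\Bun_G(\BF_q)$ is the map of traces induced by $y^*:\bM\to\Vect$.
This is the ``naive'' local term map; it equals the ``true'' one by \cite[Theorem 0.8]{GV}.

\begin{thm} \label{t:lt}
The isomorphism \eqref{e:functions} equals $\on{LT}$.
\end{thm}

\sssec{} \label{sss:GV}

Like \cite{AGKRRV3}, we use the local Lefschetz formula \cite[Corollary 0.9]{GV}, in the following form. Let $\CF$ be a constructible complex with a map $\CF\to\Frob_*\CF$.
Together with the two duality maps, it gives a composition
$$\Delta_!\sfe\to\CF\boxtimes\BD\CF\to(\Frob,\id)_*\omega_{\Bun_G}.$$
By adjunction, this is a functional on $\tau(\Delta_!\sfe)=\on{Funct}_c(\Bun_G(\BF_q))$. The formula, applied on quasi-compact opens, says that this functional is
$$f\mapsto\sum_{y'}\frac{f(y')\cdot\on{tr}(\Frob,\CF_{y'})}{|\on{Aut}(y')(\BF_q)|}.$$
For $\CF=y_!\sfe$, the trace at $y'$ is $|\on{Isom}(y,y')(\BF_q)|$, so the functional is $f\mapsto f(y)$.

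\ssec{Proof of Theorem \ref{t:lt}}

\sssec{Step 1}

Let $\varepsilon:\CK\to\Delta_!\sfe$ be the counit map for the embedding $\bC\otimes\bC\subset\Shv(\Bun_G\times\Bun_G)$. We claim that $\Phi_\varepsilon:\Phi_\CK\to\on{Id}$ is the counit of $(\iota,\iota^R)$, and that
\eqref{e:functions} is the resulting composition
\begin{equation} \label{e:via eps}
\Tr(\Frob_*,\bC)\simeq\Tr(\Phi_\CK\circ\Frob_*,\bM)\simeq\tau(\CK)\overset{\tau(\varepsilon)}\longrightarrow\tau(\Delta_!\sfe).
\end{equation}
For $X=\mathbb P^1$ the map $\varepsilon$ is an isomorphism and there is nothing to prove. So let the genus be positive.

\medskip

By rigidity, $\sR\star\varepsilon$ is the counit map for $\CK_\sR$. By Proposition \ref{p:kunneth}, it is an isomorphism. Likewise, $\iota\iota^R\to\on{Id}$ becomes an isomorphism after applying $\sH_\sR$.
So the same holds for the map $\Phi_\CK\to\iota\iota^R$ induced by $\Phi_\varepsilon$. Both of these functors take values in $\bC$, so this map is itself an isomorphism. This proves the first assertion.

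\medskip

Consider the isomorphism $\theta:=(\sR\star\varepsilon)\circ u^{-1}:\CK\simeq\CK_\sR$. Let $\Psi$ be an $\bA$-linear functor from $\Shv(\Bun_G\times\Bun_G)$ to a dualizable module, such that $\Psi(\Delta_!\sfe)$ is lisse.
The naturality of $u$ gives $\Psi(\varepsilon)=u\circ\Psi(\theta)$. Apply this to
$$\CQ\mapsto\Phi_\CQ\circ\iota\in\Fun(\bC,\bM)\qquad\text{and}\qquad\CQ\mapsto\tau(-\star\CQ)\in\bA^\vee.$$
We find that $\theta$ turns the two uses of $u$ in Sect.~\ref{sss:proof} into $\Phi_\varepsilon$ and $\tau(\varepsilon)$, respectively. This proves the second assertion.

\sssec{Step 2}

Let $y\in\Bun_G(\BF_q)$ and $\CF:=y_!\sfe$. Then $\Phi_{\CF\boxtimes\BD\CF}\simeq y_*y^*$, and the unit $\on{Id}\to y_*y^*$ is induced by the duality map
$$\eta:\Delta_!\sfe\to(\id\times y)_*(\id\times y)^*\Delta_!\sfe\simeq\CF\boxtimes\BD\CF.$$

By the definition of the functoriality of traces, the value of $\on{LT}$ at $y$ is obtained by applying $\Tr(-\circ\Frob_*,\bM)$ to $\iota\iota^R\to\on{Id}\to y_*y^*$, and then applying the counit $y^*y_*\sfe\to\sfe$.
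The composite $\iota\iota^R\to y_*y^*$ is induced by $\eta\circ\varepsilon$, which is a morphism in $\bM\otimes\bM$. So by Lemma \ref{l:trace}, the value of $\on{LT}$ at $y$ is
$$\tau(\CK)\overset{\tau(\varepsilon)}\longrightarrow\tau(\Delta_!\sfe)\overset{\tau(\eta)}\longrightarrow\tau(\CF\boxtimes\BD\CF)\simeq\on{C}^\cdot_c(\Bun_G,\CF\stotimes\BD\CF)\to\sfe.$$
The first arrow is \eqref{e:functions}, by \eqref{e:via eps}. The rest is the functional of Sect.~\ref{sss:GV}, i.e., evaluation at $y$.
\qed

\end{document}
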